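\documentclass[a4paper, 10pt, reqno]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{La}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\liea}{\mathfrak{a}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Waff}{W_{\textnormal{aff}}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{An elementary approach to the Segal-Bargmann transform in the compact Heckman-Opdam setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Remling and R\"osler proved that the heat transform of the compact Heckman-Opdam Laplacian maps the weighted $L^2$-space of the alcove unitarily onto a Hilbert space of entire functions. We give a short proof which requires neither the norm formula nor the evaluation formula for the Jacobi polynomials. Its only estimate follows from $|\sin nu|\le n|\sin u|$. We also prove the Feller-Markov property of the heat semigroup and the integral formula for the inner product by direct arguments.
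\end{abstract}

\section{Introduction}

The Jacobi polynomials of Heckman and Opdam interpolate the spherical functions of compact symmetric spaces: the root system is kept, and the root multiplicities become arbitrary nonnegative parameters (see \cite{HS94}). These polynomials diagonalize a second order operator $L_m$ on an alcove $A_0$, and so define a heat semigroup $H(t)$. The Segal-Bargmann transform sends $f$ to the analytic continuation of $H(t)f$, and one asks for its image.

For compact groups and compact symmetric spaces this question was answered by Hall \cite{Hall}, Stenzel \cite{St99} and Faraut \cite{Faraut}. For general multiplicities, \'Olafsson and Schlichtkrull \cite{OS07} settled the noncompact case, and Remling and R\"osler the compact one: by \cite[Theorem 4.10]{RR}, $H(t)$ is a unitary isomorphism of $L^2(A_0,w_m)$ onto a Hilbert space $\mathcal H_t$ of entire functions. The analytic content of this theorem is the convergence of Jacobi expansions in the complex domain. In \cite{RR} it is derived from the closed formulas for the norm of a Jacobi polynomial and for its value at the origin, both deep results, together with asymptotics of Gamma quotients and the positivity of the coefficients of the polynomials. The space $\mathcal H_t$ is then shown to be complete, and is identified with the image by comparing reproducing kernels. The recent work of Langen and R\"osler \cite{LR} on the non-symmetric heat kernel obtains convergence in the same way.

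In this paper we replace all these special function results by one observation on the weight. The dilated weight $w_m(nx)$ is at most a power of $n$ times $w_m(x)$, and the exponentials of frequency small compared with $n$ are exactly orthogonal with respect to it. This bounds every trigonometric polynomial, at every complex point, by its weighted $L^2$-norm (Lemma \ref{Nik}). Such bounds are known as Nikol'skii inequalities; see Mastroianni and Totik \cite{MT} for general weights in one variable. We do not know a reference for the dilation argument, although it may well be folklore. Given the bound, we invert $H(t)$ coefficient by coefficient, as is done on the spectral side in \cite[Section 2]{OS07}. The completeness of $\mathcal H_t$ and its reproducing kernel are then consequences. The whole proof consists of Lemma \ref{Nik}, Proposition \ref{conv} and the argument for Theorem \ref{main}.

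Section \ref{sec_jac} fixes the notation. Section \ref{sec_heat} contains the estimate and the construction of the heat kernel, and Section \ref{sec_SB} treats the transform. In order to cover the other principal results of \cite{RR}, we also prove the Feller-Markov property (Theorem \ref{Feller}) and the integral formula for the inner product of $\mathcal H_t$ (Proposition \ref{integral}). Neither is used in the proof of unitarity.

\section{Fundamentals of Jacobi polynomials}\label{sec_jac}

Our conventions are those of \cite{RR}. Let $\Sigma$ be a crystallographic root system, possibly non-reduced, which spans a Euclidean space $\liea$ of dimension $q$. The inner product is extended bilinearly to $\liea_\CC$. Let $W$ be the Weyl group, $s_\alpha$ the reflection in $\alpha^\perp$, $\Sigma^+$ a positive system, and $Q^\vee$ the lattice generated by the coroots $2\alpha/|\alpha|^2$. Fix $W$-invariant multiplicities $m_\alpha\ge0$ and put
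\[
|m|:=\sum_{\alpha\in\Sigma^+}m_\alpha,\qquad
\rho:=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad
w_m(x):=\prod_{\alpha\in\Sigma^+}|2\sin\langle\alpha,x\rangle|^{m_\alpha}.
\]
The characters of the torus $T=\liea/\pi Q^\vee$ are the functions $e^{i\gamma}(x)=e^{i\langle\gamma,x\rangle}$ with $\gamma$ in the weight lattice
\[
\Lambda:=\{\gamma\in\liea:\ \langle\gamma,\alpha\rangle/|\alpha|^2\in\ZZ\ \text{ for all }\alpha\in\Sigma\}.
\]
Their span is denoted by $\mathcal T$. We say that $p\in\mathcal T$ has \emph{degree at most} $N$ if it involves only weights with $|\gamma|\le N$. The alcove
\[
A_0:=\{x\in\liea:\ 0\le\langle\alpha,x\rangle\le\pi\ \text{ for all }\alpha\in\Sigma^+\}
\]
is a fundamental domain for $W$ on $T$, or equivalently for $\Waff=\pi Q^\vee\rtimes W$ on $\liea$. We write $\langle\cdot,\cdot\rangle_m$ and $\|\cdot\|_m$ for the inner product and norm of $L^2(A_0,w_m)$. By the Stone-Weierstrass theorem and averaging over $W$, the space $\mathcal T^W$ of invariants is dense in $C(A_0)$ and in $L^2(A_0,w_m)$.

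The orbit sums $M_\lambda=\sum_{\gamma\in W\lambda}e^{i\gamma}$, indexed by the set $\Lambda^+$ of dominant weights, are a basis of $\mathcal T^W$. For $\lambda,\mu\in\Lambda^+$ write $\mu\prec\lambda$ if $\lambda-\mu$ is a nonempty sum of positive roots. In this case
\begin{equation}\label{shorter}
|\lambda|^2-|\mu|^2=|\lambda-\mu|^2+2\langle\mu,\lambda-\mu\rangle>0.
\end{equation}
The \emph{Jacobi polynomial}
\[
P_\lambda=\sum_{\mu\preceq\lambda}c_{\lambda\mu}M_\mu,\qquad c_{\lambda\lambda}=1,
\]
is determined by orthogonality to all $M_\mu$ with $\mu\prec\lambda$. It has degree at most $|\lambda|$ by \eqref{shorter}, and its coefficients are real because $w_m$ is even. The $P_\lambda$ are a basis of $\mathcal T^W$.

We quote the two standard facts on which the definition of the heat transform rests (\cite{He87}, \cite[Part I, Chapter 1]{HS94}): the $P_\lambda$ are pairwise orthogonal in $L^2(A_0,w_m)$, and
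\begin{equation}\label{eigen}
L_mP_\lambda=-\theta_\lambda P_\lambda,\quad\text{where}\quad
L_m:=\Delta+\sum_{\alpha\in\Sigma^+}m_\alpha\cot\langle\alpha,x\rangle\,\partial_\alpha,\quad
\theta_\lambda:=\langle\lambda,\lambda+2\rho\rangle.
\end{equation}
Since $\lambda$ is dominant, $\theta_\lambda\ge|\lambda|^2$. We shall expand functions in the orthonormal basis
\[
\varphi_\lambda:=P_\lambda/\|P_\lambda\|_m,\qquad\text{with coefficients}\quad \widetilde f(\lambda):=\langle f,\varphi_\lambda\rangle_m.
\]
Note that $\overline{\varphi_\lambda(z)}=\varphi_\lambda(-\overline z)$ for $z\in\liea_\CC$.

The rest of this section is not needed for the proof of unitarity. Let $\gamma\in\Lambda$ and $\alpha\in\Sigma^+$ with $k:=\langle\gamma,\alpha\rangle/|\alpha|^2>0$. Then $s_\alpha\gamma=\gamma-2k\alpha$, and summing a geometric series gives
\begin{equation}\label{geom}
-\cot\langle\alpha,\cdot\rangle\,\partial_\alpha\bigl(e^{i\gamma}+e^{is_\alpha\gamma}\bigr)
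=\langle\alpha,\gamma\rangle\Bigl(e^{i\gamma}+e^{is_\alpha\gamma}+2\sum_{j=1}^{k-1}e^{i(\gamma-2j\alpha)}\Bigr).
\end{equation}
In particular, each summand of $L_m$ maps $\mathcal T^W$ into $\mathcal T$. The next lemma goes back to Macdonald \cite[\S11]{Mac87}. We include the usual recursive proof.

\begin{La}\label{pos}
All coefficients $c_{\lambda\mu}$ are nonnegative. Thus $R_\lambda:=P_\lambda/P_\lambda(0)$ is a convex combination of exponentials $e^{i\gamma}$ with $|\gamma|\le|\lambda|$.
\end{La}

\begin{proof}
The weights $\gamma-2j\alpha$ in \eqref{geom} are shorter than $\gamma$. Hence
\[
-L_mM_\nu=\theta_\nu M_\nu+\sum_{|\mu|<|\nu|}b_{\nu\mu}M_\mu\quad\text{with}\quad b_{\nu\mu}\ge0,
\]
and \eqref{eigen} becomes $(\theta_\lambda-\theta_\mu)c_{\lambda\mu}=\sum_{\nu\preceq\lambda,\,|\nu|>|\mu|}c_{\lambda\nu}b_{\nu\mu}$. For $\mu\prec\lambda$ we have $\theta_\lambda>\theta_\mu$, by \eqref{shorter} and because $\rho$ is dominant. Descending induction on $|\mu|$ finishes the proof.
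\end{proof}

\begin{Rem}
The formulas of \cite{RR} are written with $r_\lambda=\|R_\lambda\|_m^{-2}$ and $\widehat f(\lambda)=\langle f,R_\lambda\rangle_m$. Substituting $\varphi_\lambda=\sqrt{r_\lambda}\,R_\lambda$ and $\widetilde f(\lambda)=\sqrt{r_\lambda}\,\widehat f(\lambda)$ turns the definitions below into the ones given there.
\end{Rem}

\section{The heat kernel on the alcove}\label{sec_heat}

We begin with the estimate which carries the proof. Let $\ell$ be the length of a shortest nonzero vector in $\Lambda$.

\begin{La}\label{Nik}
If $p\in\mathcal T^W$ has degree at most $N$, then
\[
|p(z)|^2\le\Bigl(1+\frac{2N}{\ell}\Bigr)^{q+|m|}e^{2N|\Im z|}\,\frac{\|p\|_m^2}{\|1\|_m^2}\qquad(z\in\liea_\CC).
\]
\end{La}

\begin{proof}
Write $p=\sum_{|\gamma|\le N}a_\gamma e^{i\gamma}$ and put $n:=1+\lfloor 2N/\ell\rfloor$. As $n\ell>2N$, the weights in this sum are pairwise incongruent modulo $n\Lambda$. In particular, there are at most $n^q$ of them.

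The function $x\mapsto w_m(nx)$ on $T$ has the same mean as $w_m$, and its Fourier coefficients vanish outside $n\Lambda$. So if $|p|^2=\sum a_\gamma\overline{a_{\gamma'}}e^{i(\gamma-\gamma')}$ is integrated against it, only the terms with $\gamma=\gamma'$ survive. With $|\sin nu|\le n|\sin u|$ we obtain
\[
\sum_\gamma|a_\gamma|^2\int_Tw_m(x)\,dx=\int_T|p(x)|^2w_m(nx)\,dx\le n^{|m|}\int_T|p(x)|^2w_m(x)\,dx.
\]
The first and the last integral are $|W|$ times the corresponding integrals over $A_0$. Therefore $\sum|a_\gamma|^2\le n^{|m|}\|p\|_m^2/\|1\|_m^2$. Finally, $|p(z)|^2\le n^qe^{2N|\Im z|}\sum|a_\gamma|^2$ by the Cauchy-Schwarz inequality.
\end{proof}

\begin{Def}
For $t>0$, $z,w\in\liea_\CC$ and $f\in L^2(A_0,w_m)$, the \emph{heat kernel} and the \emph{heat transform} are
\begin{equation}\label{heat}
\Gamma_m(z,w,t):=\sum_{\lambda\in\Lambda^+}e^{-t\theta_\lambda}\varphi_\lambda(z)\varphi_\lambda(-w),\qquad
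H(t)f(z):=\sum_{\lambda\in\Lambda^+}e^{-t\theta_\lambda}\widetilde f(\lambda)\varphi_\lambda(z).
\end{equation}
\end{Def}

\begin{Prop}\label{conv}
Let $t>0$ and $M\ge0$. Both series in \eqref{heat} converge normally for $|\Im z|,|\Im w|\le M$, and so define entire functions. Moreover,
\[
H(t)f(z)=\int_{A_0}\Gamma_m(z,y,t)f(y)w_m(y)\,dy,
\]
and there is a constant $B(t,M)$ such that
\begin{equation}\label{bound}
|H(t)f(z)|\le B(t,M)\,\|f\|_m\qquad(|\Im z|\le M).
\end{equation}
\end{Prop}

\begin{proof}
By Lemma \ref{Nik} with $N=|\lambda|$, and since $\theta_\lambda\ge|\lambda|^2$,
\[
B(t,M):=\sum_{\lambda\in\Lambda^+}e^{-t\theta_\lambda}\sup_{|\Im z|\le M}|\varphi_\lambda(z)|
\le C\sum_{\lambda\in\Lambda^+}(1+|\lambda|)^{(q+|m|)/2}e^{M|\lambda|-t|\lambda|^2}<\infty.
\]
The two series thus have majorants with sums at most $B(t/2,M)^2$ and $B(t,M)\|f\|_m$, respectively. Termwise integration gives the integral representation.
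\end{proof}

\begin{Rem}
If the norms are taken on $T$, then Lemma \ref{Nik} holds for all $p\in\mathcal T$, with the same proof. The argument just given therefore also yields the holomorphic extension of the non-symmetric heat kernel of \cite{LR}.
\end{Rem}

Put $H(0):=\mathrm{id}$. The following is \cite[Theorem 3.9]{RR}. As in that paper and in \cite{Ro98}, the proof rests on the positive maximum principle. We use it in the classical parabolic way, so that no generation theorem is required.

\begin{Thm}\label{Feller}
The operators $H(t)$, $t\ge0$, form a strongly continuous semigroup of positive contractions on $C(A_0)$, with $H(t)1=1$. Its generator is the closure of $(L_m,\mathcal T^W)$.
\end{Thm}

\begin{proof}
Let $p\in\mathcal T^W$ be real-valued, and let $x_0\in\liea$ be a point where it is maximal. The function $\cot\langle\alpha,\cdot\rangle\,\partial_\alpha p$ is continuous by \eqref{geom}, and $\partial_\alpha p(x_0)=0$. Its value at $x_0$ is therefore $0$ if $\sin\langle\alpha,x_0\rangle\ne0$. Otherwise it is $|\alpha|^{-2}\partial_\alpha^2p(x_0)\le0$, by l'H\^opital's rule on the line $x_0+\RR\alpha$. Hence $L_mp(x_0)\le0$.

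Now $u(\cdot,t):=H(t)p=\sum_k t^kL_m^kp/k!$ is real-valued, stays in a finite-dimensional subspace of $\mathcal T^W$, and satisfies $\partial_tu=L_mu$. Let $\varepsilon,t_1>0$. If $u-\varepsilon t$ attained its maximum over $T\times[0,t_1]$ at a positive time, we would have $\varepsilon\le\partial_tu=L_mu\le0$ at that point. So the maximum is attained at $t=0$, and $\varepsilon\to0$ gives $H(t)p\le\max p$. By density and \eqref{bound}, this holds for all real $p\in C(A_0)$. Thus $H(t)$ is positive, and it is contractive since $H(t)1=1$.

The semigroup law and strong continuity are clear on $\mathcal T^W$ and extend to $C(A_0)$ by contractivity. The generator equals $L_m$ on $\mathcal T^W$ by \eqref{eigen}. Finally, a dense subspace which lies in the domain of the generator and is invariant under the semigroup is a core \cite[Proposition II.1.7]{EN}.
\end{proof}

\section{The Segal-Bargmann transform and its image}\label{sec_SB}

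We first define the target space and express its inner product as an integral. The unitarity theorem at the end of the section depends only on Definition \ref{space} and Proposition \ref{conv}.

\begin{Def}\label{space}
For $t>0$, let $\mathcal H_t$ consist of all $F\in\mathcal O(\liea_\CC)$ whose restriction to $\liea$ is $\Waff$-invariant and satisfies $\sum_\lambda e^{2t\theta_\lambda}|\widetilde F(\lambda)|^2<\infty$. For $F,G\in\mathcal H_t$ put
\[
\langle F,G\rangle_{\mathcal H_t}:=\sum_{\lambda\in\Lambda^+}e^{2t\theta_\lambda}\widetilde F(\lambda)\overline{\widetilde G(\lambda)}.
\]
\end{Def}

\begin{Rem}[The noncompact heat kernel]
The integral formula involves the heat kernel of
\[
D_m:=\Delta+\sum_{\alpha\in\Sigma^+}m_\alpha\coth\langle\alpha,x\rangle\,\partial_\alpha
\]
with respect to the weight $\delta_m(x):=\prod_{\alpha\in\Sigma^+}|2\sinh\langle\alpha,x\rangle|^{m_\alpha}$. This kernel was constructed by Schapira \cite[Section 5]{Scha}, who works with $\frac12D_m$. It is nonnegative, has total mass one, and defines a Feller semigroup on $C_0(\liea)^W$ whose generator extends $(D_m,C_c^\infty(\liea)^W)$. Let $\gamma^1_t$ be the kernel with one argument at the origin, normalized so that $d\sigma_t:=\gamma_t^1\delta_m\,dx$ is a probability measure on $\liea$. Then
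\begin{equation}\label{Dynkin}
\int g\,d\sigma_t=g(0)+\int_0^t\!\int D_mg\,d\sigma_s\,ds\qquad\bigl(g\in C_c^\infty(\liea)^W\bigr).
\end{equation}
We use nothing else about $\gamma_t^1$.
\end{Rem}

In \cite{RR}, the next identity is obtained by applying this semigroup to the eigenfunction $R_\lambda(-i\,\cdot)$. That function does not belong to $C_0(\liea)$, and we justify the step by a cutoff.

\begin{La}\label{moment}
For $\lambda\in\Lambda^+$ and $t>0$ we have $\int_\liea R_\lambda(-ix)\,d\sigma_t(x)=e^{t\theta_\lambda}$.
\end{La}

\begin{proof}
Choose a smooth $\chi:\RR\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $n\ge1$ let $\chi_n(x):=\chi(|x|-n)$. Then
\[
D_m\chi_n(x)=\chi''(|x|-n)+\frac{\chi'(|x|-n)}{|x|}\Bigl(q-1+\sum_{\alpha\in\Sigma^+}m_\alpha\langle\alpha,x\rangle\coth\langle\alpha,x\rangle\Bigr).
\]
Since $0<u\coth u\le1+|u|$, the function $|\nabla\chi_n|+|D_m\chi_n|$ is bounded by a constant $C$ independent of $n$. It vanishes for $|x|\le n$. Hence \eqref{Dynkin} gives
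\[
\sigma_t\{|x|\ge n+1\}\le1-\int\chi_n\,d\sigma_t\le C\int_0^t\sigma_s\{|x|\ge n\}\,ds,
\]
and by induction $\sigma_t\{|x|\ge n+1\}\le(Ct)^n/n!$ for $n\ge0$. It follows that $\int e^{|\lambda||x|}\,d\sigma_s$ is bounded for $0<s\le t$.

Put $\psi(x):=R_\lambda(-ix)$. Then $\psi(0)=1$, both $\psi$ and $\nabla\psi$ are $O(e^{|\lambda||x|})$, and $D_m\psi=\theta_\lambda\psi$ by analytic continuation of \eqref{eigen}. Therefore
\[
D_m(\chi_n\psi)=\theta_\lambda\chi_n\psi+2\langle\nabla\chi_n,\nabla\psi\rangle+\psi D_m\chi_n
\]
is $O(e^{|\lambda||x|})$ uniformly in $n$, and tends to $\theta_\lambda\psi$ pointwise. Take $g=\chi_n\psi$ in \eqref{Dynkin} and let $n\to\infty$. By dominated convergence, the locally bounded function $a(t):=\int\psi\,d\sigma_t$ satisfies $a(t)=1+\theta_\lambda\int_0^ta(s)\,ds$. Thus $a(t)=e^{t\theta_\lambda}$.
\end{proof}

\begin{Prop}\label{integral}
Let $F,G\in\mathcal H_t$. For each $x\in\liea$, the series defining the generalized translate
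\[
\tau_{ix}F:=\sum_{\lambda\in\Lambda^+}\widetilde F(\lambda)R_\lambda(-ix)\,\varphi_\lambda
\]
converges in $L^2(A_0,w_m)$, and
\[
\langle F,G\rangle_{\mathcal H_t}=\int_\liea\Bigl(\int_{A_0}\tau_{ix}F(y)\,\overline{G(y)}\,w_m(y)\,dy\Bigr)\gamma^1_{2t}(x)\,\delta_m(x)\,dx.
\]
\end{Prop}

\begin{proof}
Lemma \ref{pos} gives $0<R_\lambda(-ix)\le e^{|\lambda||x|}\le e^{|x|^2/4t}e^{t\theta_\lambda}$, which proves convergence. By Parseval's identity, the inner integral equals $\sum_\lambda\widetilde F(\lambda)\overline{\widetilde G(\lambda)}R_\lambda(-ix)$. Now integrate termwise, using Lemma \ref{moment}. This is allowed because $R_\lambda(-ix)>0$ and $\sum_\lambda e^{2t\theta_\lambda}|\widetilde F(\lambda)\widetilde G(\lambda)|<\infty$.
\end{proof}

We come to the theorem of Remling and R\"osler.

\begin{Thm}\label{main}
For every $t>0$, the space $\mathcal H_t$ is a Hilbert space which is continuously embedded in $\mathcal O(\liea_\CC)$, and the Segal-Bargmann transform
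\[
H(t):L^2(A_0,w_m)\to\mathcal H_t
\]
is a unitary isomorphism. The space $\mathcal H_t$ has the reproducing kernel $K_t(z,w)=\Gamma_m(w,\overline z,2t)$, that is, $F(z)=\langle F,K_t(z,\cdot)\rangle_{\mathcal H_t}$ for all $F\in\mathcal H_t$ and $z\in\liea_\CC$.
\end{Thm}

\begin{proof}
By Proposition \ref{conv}, $H(t)f$ is entire, is $\Waff$-invariant on $\liea$, and has the coefficients $e^{-t\theta_\lambda}\widetilde f(\lambda)$. So it lies in $\mathcal H_t$, and $\langle H(t)f,H(t)g\rangle_{\mathcal H_t}=\langle f,g\rangle_m$ by Parseval's identity.

Conversely, let $F\in\mathcal H_t$. Then $f:=\sum_\lambda e^{t\theta_\lambda}\widetilde F(\lambda)\varphi_\lambda$ belongs to $L^2(A_0,w_m)$, and all coefficients of the entire function $F-H(t)f$ are zero. This function therefore vanishes on $A_0$, which has interior points in $\liea$, and hence on $\liea_\CC$.

Thus $H(t)$ is a bijection which preserves inner products. In particular $\mathcal H_t$ is a Hilbert space, and \eqref{bound} says that its embedding in $\mathcal O(\liea_\CC)$ is continuous.

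Finally, $k_z:=\Gamma_m(\cdot,\overline z,t)$ has the coefficients $e^{-t\theta_\lambda}\overline{\varphi_\lambda(z)}$. Hence $H(t)k_z=K_t(z,\cdot)$ and
\[
H(t)f(z)=\langle f,k_z\rangle_m=\langle H(t)f,K_t(z,\cdot)\rangle_{\mathcal H_t}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\itemsep=-2pt
\bibitem{EN} K.-J. Engel, R. Nagel, \textit{One-Parameter Semigroups for Linear Evolution Equations}, Graduate Texts in Mathematics 194, Springer, 2000.
\bibitem{Faraut} J. Faraut, \textit{Espaces hilbertiens invariants de fonctions holomorphes}, S\'emin. Congr. 7, Soc. Math. France, 2003, 101--167.
\bibitem{Hall} B. Hall, \textit{The Segal-Bargmann ``coherent state'' transform for compact Lie groups}, J. Funct. Anal. 122 (1994), 103--151.
\bibitem{He87} G. Heckman, \textit{Root systems and hypergeometric functions II}, Compositio Math. 64 (1987), 353--373.
\bibitem{HS94} G. Heckman, H. Schlichtkrull, \textit{Harmonic Analysis and Special Functions on Symmetric Spaces}, Perspectives in Mathematics 16, Academic Press, 1994.
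\bibitem{LR} L. Langen, M. R\"osler, \textit{Littlewood-Paley theory for orthogonal expansions associated with root systems}, preprint, 2026, arXiv:2609.12722.
\bibitem{Mac87} I. Macdonald, \textit{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. 45 (2000), Article B45a.
\bibitem{MT} G. Mastroianni, V. Totik, \textit{Weighted polynomial inequalities with doubling and $A_\infty$ weights}, Constr. Approx. 16 (2000), 37--71.
\bibitem{OS07} G. \'Olafsson, H. Schlichtkrull, \textit{The Segal-Bargmann transform for the heat equation associated with root systems}, Adv. Math. 208 (2007), 422--437.
\bibitem{RR} H. Remling, M. R\"osler, \textit{The heat semigroup in the compact Heckman-Opdam setting and the Segal-Bargmann transform}, Int. Math. Res. Not. 2011, no. 18, 4200--4225. Numbering as in arXiv:1003.2992.
\bibitem{Ro98} M. R\"osler, \textit{Generalized Hermite polynomials and the heat equation for Dunkl operators}, Commun. Math. Phys. 192 (1998), 519--541.
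\bibitem{Scha} B. Schapira, \textit{Contributions to the hypergeometric function theory of Heckman and Opdam: sharp estimates, Schwartz space, heat kernel}, Geom. Funct. Anal. 18 (2008), 222--250.
\bibitem{St99} M. Stenzel, \textit{The Segal-Bargmann transform on a symmetric space of compact type}, J. Funct. Anal. 165 (1999), 44--58.
\end{thebibliography}
\end{document}
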